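\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\SkB}{\mathsf{SkB}}
\newcommand{\Pt}{\mathrm{Pt}}
\newcommand{\E}{\mathcal{E}}

\title[Strong protomodularity of skew braces]
{A four-coset proof that skew braces are strongly protomodular}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Bourn's theorem that the category of left skew braces is strongly
protomodular, directly from the defining identity. The proof rests on one
observation: the elements $x$ with $x\circ I=I\circ x=x+I=I+x$ are closed under
$\circ$. It does not use the $\lambda$-action, the corresponding theorem for
groups, or any result about normal subobjects in categories of points.
\end{abstract}

\maketitle

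\section{The theorem and its known proof}

A (left) \emph{skew brace} \cite{GV} is a set $B$ with two group laws $+$ and
$\circ$, neither assumed commutative, such that
\begin{equation}\label{brace}
a\circ(b+c)=a\circ b-a+a\circ c .
\end{equation}
Here $\circ$ binds more tightly than $+$, and $x^{-1}$ will denote the inverse
for $\circ$. Taking $a$ to be the unit of $\circ$ and $b=c=0$ shows that both
laws have unit $0$. So skew braces form a pointed variety $\SkB$. A
\emph{subbrace} is a subset that is a subgroup for both laws. By an
\emph{ideal} we mean the kernel of a homomorphism.

A \emph{point} over $Y$ is a triple $(B,f,s)$ with $f\colon B\to Y$,
$s\colon Y\to B$ and $fs=1_Y$. Points over $Y$, with the morphisms commuting
with projections and sections, form a pointed category $\Pt_Y$. In a pointed
finitely complete category, a subobject is \emph{normal} if it is the zero class
of an internal equivalence relation. Every kernel is normal. In $\SkB$ the
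normal subobjects are exactly the ideals, since every congruence has a quotient.

A pointed finitely complete category is \emph{protomodular} if, for each point
$(B,f,s)$, no proper subobject of $B$ contains both $\ker f$ and $s$. It is
\emph{strongly protomodular} \cite{B00,B24} if moreover, for each $Y$, the
functor $(B,f,s)\mapsto\ker f$ on $\Pt_Y$ reflects normal subobjects.

In $\SkB$, a subobject of the point $(B,f,s)$ is a subbrace $A\supseteq s(Y)$,
and the kernel functor sends it to $A\cap\ker f$. The main theorem of \cite{B24}
therefore reads as follows.

\begin{theorem}[Bourn]
The category $\SkB$ is strongly protomodular. Explicitly, let $(B,f,s)$ be a
point over $Y$ and let $A\supseteq s(Y)$ be a subbrace of $B$. Put $K=\ker f$
and $I=A\cap K$.
\begin{enumerate}
\item[(a)] If $K\subseteq A$, then $A=B$.
\item[(b)] If $I$ is an ideal of $K$, then $I$ is an ideal of $B$, and
$A\hookrightarrow B$ is a kernel in $\Pt_Y$.
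\end{enumerate}
\end{theorem}

\subsection*{Previous work}
The simplest proof of (b) that we know of is Bourn's \cite[\S4.1]{B24}. It is
short once the following four results are available.
\begin{enumerate}
\item[(i)] The ideals are the subsets that are normal subgroups for both laws
and are invariant under all maps $\lambda_a(x)=-a+a\circ x$ \cite{GV,BFP}.
\item[(ii)] The analogue of (b) holds for groups. Bourn attributes this to
Gerstenhaber, and applies it once to each law.
\item[(iii)] The identity $\lambda_{a\circ b}=\lambda_a\lambda_b$ holds
\cite{GV}. It is used in a separate argument for $\lambda$-invariance.
\item[(iv)] A subobject of a point $(B,f,s)$ is normal exactly when its kernel
is normal in $B$ \cite{B00}.
\end{enumerate}
Gran and Sciandra \cite[Theorem 7.1]{GS} extend the theorem to cocommutative
Hopf braces by the same strategy. The general route to strong protomodularity
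through algebraic coherence is not available, since Sciandra and Volpe \cite{SV}
show that $\SkB$ is not algebraically coherent.

\subsection*{What is new}
We give a proof that invokes none of (i)--(iv). The three verifications in the
known proof (additive normality, multiplicative normality and
$\lambda$-invariance) are replaced by one closure property, Lemma~\ref{closed}.
Its proof consists of multiplying four equal sets by one element. Only the group
$(B,\circ)$ is ever factorized. Section~\ref{sec:proof} contains the whole
argument and assumes nothing beyond cosets and quotient groups.

Two ingredients are not new. Lemma~\ref{kernel} is Bourn's description of normal
subobjects of digroups \cite{B00}, written in terms of cosets, and we include
its proof. The factorization \eqref{factor} is standard and is also used in
\cite{B24}. A pointwise version of condition \eqref{four} appears in the study
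of centralizers \cite[\S2.2]{AS}.

\section{The proof}\label{sec:proof}

Let $I$ be a subbrace of a skew brace $B$. Call $x\in B$ \emph{balanced} if its
four cosets coincide:
\begin{equation}\label{four}
x\circ I\;=\;I\circ x\;=\;x+I\;=\;I+x .
\end{equation}
This condition has the same meaning in any subbrace containing $I$ and $x$.

\begin{lemma}\label{kernel}
The subbrace $I$ is an ideal of $B$ if and only if every $x\in B$ is balanced.
\end{lemma}

\begin{proof}
If $I=\ker h$, each set in \eqref{four} is the fibre of $h$ through $x$.
Conversely, \eqref{four} for all $x$ says that $I$ is a normal subgroup for both
laws, with the same cosets. Both laws then descend to the set $B/I$, and so does
the identity \eqref{brace}. The homomorphism $B\to B/I$ has kernel $I$.
\end{proof}

\begin{lemma}\label{closed}
If $a$ and $b$ are balanced, so is $a\circ b$.
\end{lemma}

\begin{proof}
Multiply the four cosets of $b$ on the left by $a$. Apply associativity or
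\eqref{brace} elementwise, and use that $a$ is balanced:
\begin{alignat*}{2}
a\circ(b\circ I)&                        &&=(a\circ b)\circ I,\\
a\circ(I\circ b)&=(a\circ I)\circ b      &&=I\circ(a\circ b),\\
a\circ(b+I)     &=a\circ b-a+a\circ I    &&=(a\circ b)+I,\\
a\circ(I+b)     &=a\circ I-a+a\circ b    &&=I+(a\circ b).
\end{alignat*}
The four sets on the left are equal because $b$ is balanced. Hence so are the
four on the right.
\end{proof}

\begin{proof}[Proof of the Theorem]
Every $x\in B$ factors as
\begin{equation}\label{factor}
x=a\circ k,\qquad a=sf(x)\in A,\qquad k=a^{-1}\circ x\in K .
\end{equation}
This proves (a).

In (b), $I$ is an ideal of $K$ by hypothesis, and an ideal of $A$ because it is
the kernel of $f|_A$. So $a$ and $k$ are balanced by Lemma~\ref{kernel}, and $x$
is balanced by Lemma~\ref{closed}. By Lemma~\ref{kernel} again, $I$ is an ideal
of $B$.

Finally, let $q\colon B\to B/I$ be the quotient map. Since $I\subseteq K$, we
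have $f=\bar fq$ for a homomorphism $\bar f$, so $q$ is a morphism of points
$(B,f,s)\to(B/I,\bar f,qs)$. Its kernel in $\Pt_Y$ is the preimage of the
section, namely $q^{-1}(qs(Y))=s(Y)\circ I$. This set lies in $A$. It equals
$A$, because for $x\in A$ the factor $k$ in \eqref{factor} lies in $A\cap K=I$.
\end{proof}

\section{Complements}

Nothing in this section is needed for the Theorem.

\subsection*{Arbitrary change of base}
Strong protomodularity is also stated by asking that every pullback functor
$p^*\colon\Pt_Y\to\Pt_{Y'}$ reflect normal subobjects. This follows at once. If
$p^*A$ is normal in $p^*B$, then the kernel of $p^*A$ is normal in the kernel of
$p^*B$, since the kernel functor preserves finite limits. These kernels are $I$
and $K$, so (b) applies.

\subsection*{A stronger statement}
The two lemmas prove more than the first assertion of (b). No homomorphism or
section is needed, and no hypothesis on generators of the additive group.

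\begin{corollary}
Let $(A_j)$ be a nonempty family of subbraces of $B$ whose union generates the
group $(B,\circ)$. If $I$ is an ideal of every $A_j$, then $I$ is an ideal
of~$B$.
\end{corollary}

\begin{proof}
Each $x\in B$ is a finite $\circ$-product of elements of the $A_j$. These
elements are balanced, so $x$ is balanced.
\end{proof}

\subsection*{Internal skew braces}
The standard Yoneda argument transfers the Theorem to other base categories.

\begin{corollary}
For every finitely complete category $\E$, the category $\SkB(\E)$ of internal
skew braces in $\E$ is strongly protomodular.
\end{corollary}

\begin{proof}
The category $\SkB(\E)$ is pointed and has finite limits, computed in $\E$. They
are preserved by each functor $h_T=\E(T,-)\colon\SkB(\E)\to\SkB$. Take
$B,f,s,A,K,I$ as in the Theorem, now in $\SkB(\E)$. If $K\subseteq A$, then (a)
gives $h_B(A)=h_B(B)$. So $1_B$ factors through $A$, and $A=B$.

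Suppose that $I$ is normal in $K$. Then $h_T(I)$ is an ideal of $h_T(K)$, hence
of $h_T(B)$ by (b). Let $R\subseteq B\times B$ be the pullback in $\E$ of $I$
along $(x,y)\mapsto x^{-1}\circ y$. For every $T$, the set $\E(T,R)$ is the
congruence modulo $h_T(I)$. By the Yoneda lemma, $R$ is an equivalence relation
in $\SkB(\E)$. It lies in the kernel pair of $f$, so it is an equivalence
relation on $(B,f,s)$ in $\Pt_Y$. Its zero class there consists of the
generalized elements $x$ with $(sf(x))^{-1}\circ x\in I$. By \eqref{factor},
this class is $A$.
\end{proof}

If $\E$ is the category of cocommutative coalgebras over a field, then
$\SkB(\E)$ is the category of cocommutative Hopf braces. We thus recover
\cite[Theorem 7.1]{GS}. That theorem is stated with kernels in place of normal
subobjects. The two notions agree because this category is semi-abelian, as
proved in \cite{GS}.

\subsection*{The identity \eqref{brace} cannot be dropped}
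A \emph{digroup} is a set with two group laws sharing a unit. Bourn \cite{B00}
showed that digroups are not strongly protomodular. Every step of
Section~\ref{sec:proof} other than Lemma~\ref{closed} is valid for digroups, so
that lemma accounts for the whole difference. Here is an explicit failure.

Let $(B,+)=\mathbb Z/2\times\mathbb Z/6$. Let $t$ be the transposition of
$(1,1)$ and $(1,2)$, and put $x\circ y=t(t(x)+t(y))$. Let $f$ be the projection
to $\mathbb Z/2$, with section $s(y)=(y,0)$, and let
$A=\mathbb Z/2\times\{0,3\}$. The additive subgroups $A$ and $K=\ker f$ are
fixed pointwise by $t$, so the two laws agree on each of them. Hence
$I=\{(0,0),(0,3)\}$ is a kernel in both $A$ and $K$. But for $x=(1,1)$,
\[
x+I=\{(1,1),(1,4)\}\neq\{(1,1),(1,5)\}=x\circ I ,
\]
so $I$ is not a kernel in $B$.

\end{document}
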